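\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorema}{Theorem A}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{discussion}[theorem]{Discussion}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bsf}{\boldsymbol{f}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rank}{rank}

\title[A short proof of the Jacobian criterion]{A short proof of the Jacobian criterion\\ in mixed characteristic}
\author{Claude}
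\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Jacobian criterion of Hochster and Jeffries for quotients of a polynomial ring over a power series ring over an unramified discrete valuation ring. The valuation ring need not be complete, and its residue field is arbitrary. No module of differentials or perivations is used. Instead, we choose a maximal set of partial derivatives whose ring of constants maps onto the residue field of the given prime. This choice produces generators of the prime whose mixed Jacobian matrix has an invertible triangular block.
\end{abstract}

\maketitle

\section{Introduction}

Over a perfect field, the singular points of an equidimensional affine variety are the points at which its Jacobian matrix drops rank. Zariski \cite{Zar} showed that this remains true over an imperfect field if one also differentiates with respect to a $p$-base, and Nagata \cite{Nag} proved the corresponding result for power series rings. Hochster and Jeffries \cite{HJ} found the counterpart in mixed characteristic, where one more column is supplied by a $p$-derivation in the sense of Buium \cite{Bui} and Joyal \cite{Joy}.

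In this paper we give an elementary proof of their main theorem, \cite[Theorem~A]{HJ}. The operators in the statement are recalled in Section~\ref{sec:der}.

\begin{theorema}[Theorem~\ref{thm:A}]
Let $V$ be a discrete valuation ring whose maximal ideal is generated by the prime number $p$, and let $\Lambda$ be a $p$-base of $V/pV$. Let $T=V[[x_1,\dots,x_l]][y_1,\dots,y_m]$, and let $\delta$ be any $p$-derivation mod $p^2$ on $T$. Suppose that $I=(f_1,\dots,f_a)T$ has pure height $h$, and put $R=T/I$. Form the matrix whose $i$th row consists of
\begin{itemize}
\item $\delta(f_i)$,
\item $(\partial f_i/\partial z)^p$ for each variable $z\in\{x_1,\dots,x_l,y_1,\dots,y_m\}$, and
\item $(\partial f_i/\partial\lambda)^p$ for each $\lambda\in\Lambda$.
\end{itemize}
If $\p$ is a prime of $R$ containing $p$, then $R_\p$ is regular if and only if some $h\times h$ minor of this matrix lies outside $\p$.
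\end{theorema}

At primes not containing $p$ the classical Jacobian matrix does the same job. That statement, which \cite{HJ} attributes to Nagata and Seydi, is the other half of \cite[Theorem~4.9]{HJ}. We prove it as well, in Subsection~\ref{ss:zero}, by classical methods. We do not discuss the module-theoretic criteria \cite[Theorems~B and~C]{HJ}.

The proof of Theorem~A has three steps. First, an ideal of $T/pT$ that is stable under all the partial derivatives is generated by $p$th powers (Lemma~\ref{lem:stable}). Second, in a local ring of $T/pT$ we choose a maximal finite set $E$ of variables and elements of $\Lambda$ such that the constants of the corresponding derivatives map onto the residue field. Subtracting suitable constants from the elements of $E$ gives elements of the maximal ideal whose Jacobian matrix with respect to $E$ is the identity. By maximality, the rest of the maximal ideal is accounted for by a stable ideal, which Nakayama's lemma discards (Proposition~\ref{prop:gens}). Third, we adjoin $p$ to these generators. Its row in the matrix is $(1,0,0,\dots)$, and the theorem follows by linear algebra. Besides the definitions, we need only Krull's intersection theorem, Nakayama's lemma, and the fact that $T$ is regular and hence Cohen--Macaulay.

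The proof in \cite{HJ} constructs a universal perivation module, presents it by the matrix above, and invokes Saito's theorem \cite[Proposition~2.6]{Sai} that the Frobenius pullback of the cotangent space embeds in the fiber of this module. Saito proves that theorem by passing to finitely generated algebras and counting dimensions. All of this is dispensed with here. Our argument also needs no extra step for power series over a field with an infinite $p$-base, where the presentation is not available (Example~\ref{ex:inf}). The elementary proof in \cite[\S4.2]{HJ} is confined to polynomial rings with perfect residue field, and it uses excellence to pass from closed points to all primes. Among related results, a Zariski--Nagata theorem with $p$-derivations was proved earlier in \cite{DGJ}, a ramified analogue is in \cite{KC}, a logarithmic one is in \cite{Tak}, and criteria in terms of a Frobenius--Witt cotangent complex are in \cite{Shi,Mao}.

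Several of our ingredients have familiar sources. The Frobenius-semilinear map on the cotangent space and the final dimension count are those of \cite{Sai} and \cite{HJ}. Lemma~\ref{lem:stable} is a form of Cartier descent \cite[Theorem~5.1]{Kat}; compare \cite[Lemma~3.1]{ABL} for the F-finite case. Proposition~\ref{prop:gens} is essentially the criterion of Zariski and Nagata (see \cite[\S30]{Mat}), whose usual proof for power series goes through normalization and cofinite subfields. Passing to constants one derivation at a time is a device from the theory of differentiably simple rings \cite{Har,Bav}. Our contribution is the direct proof of Proposition~\ref{prop:gens} by a maximal choice of $E$, and the resulting route to Theorem~A.

\section{$p$-derivations and derivations of inseparability}\label{sec:der}

\begin{notation}
Throughout, $(V,pV,K)$ is a discrete valuation ring with uniformizer the prime number $p$, and
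\[ T=V[[x_1,\dots,x_l]][y_1,\dots,y_m],\qquad S=T/pT=K[[x]][y], \]
where $l,m\geq0$. We fix a $p$-base $\Lambda$ of $K$ and put
\[ B=\Lambda\cup\{x_1,\dots,x_l\}\cup\{y_1,\dots,y_m\}\subseteq S. \]
\end{notation}

\subsection{$p$-derivations modulo $p^2$}

Let $C_p(X,Y)=(X^p+Y^p-(X+Y)^p)/p$. This polynomial has integer coefficients and is divisible by $XY$.

\begin{definition}
A \emph{$p$-derivation mod $p^2$} on $T$ is a map $\delta\colon T\to S$, factoring through $T/p^2T$, such that $\delta(0)=\delta(1)=0$ and, for all $f,g\in T$,
\[ \delta(f+g)=\delta(f)+\delta(g)+C_p(f,g),\qquad \delta(fg)=f^p\delta(g)+g^p\delta(f). \]
\end{definition}

By induction, the sum rule gives $\delta(j)=(j-j^p)/p$ for every positive integer $j$. In particular, $\delta(p)=1$ in $S$.

\begin{remark}
Our proof applies to any given $\delta$, but we recall why one exists. By \cite[Theorem~29.2]{Mat}, every embedding of $K$ in the residue field of a complete local ring is induced by a local homomorphism from $V$ to that ring. So some $\phi\colon V\to V/p^2V$ induces the Frobenius map of $K$. Extend it to $\phi\colon T\to T/p^2T$ by acting on coefficients and raising each variable to the $p$th power. Then $\delta(f)=(\phi(f)-f^p)/p$ is a $p$-derivation mod $p^2$.
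\end{remark}

\subsection{Derivations of inseparability}

For $\lambda\in\Lambda$, let $\partial_\lambda=\partial/\partial\lambda$ be the derivation of $K$ that sends $\lambda$ to $1$ and the other elements of $\Lambda$ to $0$. It acts on $S$ coefficientwise. Together with the usual partial derivatives, this gives a derivation $\partial_b$ of $S$ for each $b\in B$, which sends $b$ to $1$ and the other elements of $B$ to $0$. We apply $\partial_b$ to an element of $T$ by first reducing it modulo $p$.

\begin{discussion}\label{disc:exp}
Let $S_d$ be the set of elements of $S$ of degree at most $d$ in the $y_j$. It is a finitely generated $K[[x]]$-module, and we give it the $(x)$-adic topology. The operators $\partial_b$ and $b\partial_b$ map $S_d$ continuously to itself. By Krull's intersection theorem, $\fa\cap S_d$ is closed in $S_d$ for every ideal $\fa$ of $S$.

Let $\alpha$ range over the finitely supported functions $B\to\{0,\dots,p-1\}$, and write $\bb^\alpha=\prod_b b^{\alpha_b}$. Since $\Lambda$ is a $p$-base, each term $cx^uy^v$ of an element $f\in S_d$ is a finite sum of expressions $(c'x^{u'}y^{v'})^p\,\bb^\alpha$ with $c'\in K$. Collecting those with the same $\alpha$ gives
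\begin{equation}\label{eq:exp}\tag{$\clubsuit$}
f=\sum_\alpha f_\alpha^{\,p}\,\bb^\alpha,\qquad f_\alpha\in S.
\end{equation}
This series converges in $S_d$: its terms lie in $S_d$, and for each $N$ all but finitely many of them lie in $(x)^NS_d$, because $f$ has only finitely many terms of degree less than $N$ in the $x_i$.

The $\partial_b$ act on \eqref{eq:exp} term by term and kill $p$th powers. Hence they commute, and $\partial_b^p=0$. They extend to any localization of $S$ by the rule $\partial_b(f/s^p)=(\partial_bf)/s^p$, and the same relations hold there.
\end{discussion}

\section{Generators of a prime in characteristic $p$}

We call an ideal of $S$, or of a localization of $S$, \emph{stable} if every $\partial_b$ maps it into itself.

\begin{lemma}\label{lem:stable}
A stable ideal of $S$, or of a localization of $S$, is generated by $p$th powers.
\end{lemma}

\begin{proof}
A stable ideal of a localization is extended from its contraction, which is stable. So it suffices to consider a stable ideal $\fa\subseteq S$. Expand $f\in\fa\cap S_d$ as in \eqref{eq:exp}.

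The operator $1-(b\partial_b)^{p-1}$ preserves $\fa$ and multiplies the term of index $\alpha$ by $1-\alpha_b^{p-1}$. Thus it deletes the terms with $\alpha_b\neq0$ and fixes the others. Given $N$, finitely many such operators delete all the terms with $\alpha\neq0$ that lie outside $(x)^NS_d$. So $f_0^p$ is in the closure of $\fa\cap S_d$, and hence in $\fa$.

Apply this to $\bigl(\prod_b\partial_b^{\alpha_b}\bigr)f\in\fa$, whose term of index $0$ is $\bigl(\prod_b\alpha_b!\bigr)f_\alpha^p$. We find that $f_\alpha^p\in\fa$ for every $\alpha$. Finally, the ideal generated by the $f_\alpha^p$ meets $S_d$ in a closed set, so it contains $f$.
\end{proof}

\begin{proposition}\label{prop:gens}
Let $(A,\m,k)$ be the localization of $S$ at a prime. There are a finite set $E\subseteq B$ and generators $g_b$, $b\in E$, of $\m$ such that $(\partial_cg_b)_{b,c\in E}$ is the identity matrix.
\end{proposition}

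\begin{proof}
For a finite set $E\subseteq B$, let $A_E$ be the subring of $A$ killed by $\partial_b$ for all $b\in E$, and let $k_E$ be its image in $k$. This image contains $k^p$, so it is a field. If $b\notin E$ and $F=E\cup\{b\}$, then $b\in A_E$ and
\begin{equation}\label{eq:step}\tag{$\diamondsuit$}
A_E=A_F+A_Fb+\dots+A_Fb^{p-1}.
\end{equation}
Indeed, if $f\in A_E$ is killed by $\partial_b^{j+1}$ with $0\leq j<p$, then $t=\partial_b^jf/j!$ lies in $A_F$, and $f-tb^j$ is killed by $\partial_b^j$. Since $\partial_b^p=0$, we may apply this for $j=p-1,\dots,0$ in turn.

Call $E$ \emph{admissible} if $k_E=k$; the empty set is admissible. If $E$ is admissible, then for each $b\in E$ we can choose $t_b\in A_E$ with
\[ g_b:=b-t_b\in\m. \]
The matrix $(\partial_cg_b)_{b,c\in E}$ is the identity. Each $\partial_c$ induces a $k$-linear form on $\m/\m^2$, so the $g_b$ are linearly independent there, and $|E|\leq\dim_k\m/\m^2$. We may therefore fix a maximal admissible set $E$. Put $\n=\m\cap A_E$. Repeated use of \eqref{eq:step} gives $A=A_E[b:b\in E]=A_E[g_b:b\in E]$, and so
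\[ \m=\n A+(g_b:b\in E)A. \]

We claim that $\n A$ is stable. If $b\in E$, then $\partial_b$ kills $\n$. Let $b\notin E$ and $F=E\cup\{b\}$. By \eqref{eq:step}, $k$ is generated over $k_F$ by the residue $\bar b$, and $k\neq k_F$ by maximality. As $\bar b^p\in k_F$, the elements $1,\bar b,\dots,\bar b^{p-1}$ are linearly independent over $k_F$. Now write $f\in\n$ as $\sum_{i<p}a_ib^i$ with $a_i\in A_F$. The independence forces every $a_i$ to lie in $\m$, and hence in $\n$. Thus $\partial_bf=\sum_iia_ib^{i-1}\in\n A$, which proves the claim.

By Lemma~\ref{lem:stable}, the ideal $\n A\subseteq\m$ is generated by $p$th powers, so it lies in $\m^2$. By Nakayama's lemma, the $g_b$ generate $\m$.
\end{proof}

\section{Jacobian criterion}

\begin{notation}\label{not:J}
Let $\bsf=(f_1,\dots,f_a)$ generate an ideal $I$ of $T$, and put $R=T/I$. We identify primes of $R$ with primes of $T$ containing $I$. For such a prime $\p$, write $(T_\p,\m,k)$ for the localization of $T$, and let $\sigma$ be the dimension of the image of $IT_\p$ in $\m/\m^2$.
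\end{notation}

\subsection{Theorem A}

\begin{definition}
Fix a $p$-derivation $\delta$ mod $p^2$ on $T$. The \emph{mixed Jacobian matrix} $\widetilde J(\bsf)$ is the matrix over $S$ with rows $\rho(f_1),\dots,\rho(f_a)$, where
\[ \rho(f)=\bigl(\delta(f),\ ((\partial_bf)^p)_{b\in B}\bigr). \]
\end{definition}

\begin{lemma}\label{lem:rankp}
If $p\in\p$, then $\widetilde J(\bsf)$ has rank $\sigma$ over $k$.
\end{lemma}

\begin{proof}
Regard $\rho$ as taking values in $k\times k^B$. For $f,g\in\p$ and $t\in T$, the sum and product rules give
\[ \rho(f+g)=\rho(f)+\rho(g),\qquad\rho(tf)=t^p\rho(f). \]
So $\rho$ induces an additive map on $\p\otimes_Tk=\m/\m^2$ with $\rho(cv)=c^p\rho(v)$ for $c\in k$.

Apply Proposition~\ref{prop:gens} to $T_\p/pT_\p$. Multiply the resulting generators by the $p$th power of a common denominator, and lift them to elements $g_b\in\p$, $b\in E$. Then $p$ and the $g_b$ generate $\m$. Let $N$ be the matrix over $k$ with rows $\rho(p)=(1,0,0,\dots)$ and $\rho(g_b)$. In the columns indexed by $\delta$ and $E$ it has the form
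\[ \begin{pmatrix}1&0\\ *&c\cdot\mathrm{Id}\end{pmatrix},\qquad c\in k^\times. \]
So the rows of $N$ are linearly independent. It follows that $p$ and the $g_b$ are linearly independent in $\m/\m^2$, and thus form a basis.

Let $M$ be the matrix whose rows express the classes of the $f_i$ in this basis, so that $\rank M=\sigma$. Over $k$ we have $\widetilde J(\bsf)=M^{[p]}N$, where $M^{[p]}$ is obtained from $M$ by raising each entry to the $p$th power. The minors of $M^{[p]}$ are the $p$th powers of those of $M$. Hence $\rank\widetilde J(\bsf)=\rank M^{[p]}=\sigma$.
\end{proof}

\begin{theorem}\label{thm:A}
Suppose that $I$ has pure height $h$ and that $p\in\p$. Then $R_\p$ is regular if and only if some $h\times h$ minor of $\widetilde J(\bsf)$ lies outside $\p$.
\end{theorem}

\begin{proof}
Since $T_\p$ is regular, $R_\p$ has embedding dimension $\dim T_\p-\sigma$ and dimension $\dim T_\p-h$. Therefore $\sigma\leq h$, with equality if and only if $R_\p$ is regular. Now apply Lemma~\ref{lem:rankp}.
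\end{proof}

\begin{example}\label{ex:inf}
Suppose that $\Lambda$ contains distinct elements $\lambda_0,\lambda_1,\dots$, with lifts $\gamma_j\in V$. Let $T=V[[x]][y]$ and $f=y^p-\sum_{j\geq0}\gamma_jx^{pj}$. In $S$ we have $\partial_xf=\partial_yf=0$ and $\partial_{\lambda_j}f=-x^{pj}$. The column of $\lambda_0$ shows that $T/fT$ is regular at every prime containing $p$.

Here $\rho(f)$ has infinitely many nonzero entries, so $df$ is not a finite linear combination of the $db$, $b\in B$. Thus the $db$ do not form a basis of the module of K\"ahler differentials of $S$, and the description in \cite[Remark~3.8(3)]{HJ} does not apply literally when $\Lambda$ is infinite and $l>0$. Theorem~\ref{thm:A} shows that the criterion itself is unaffected.
\end{example}

\subsection{Primes not containing $p$}\label{ss:zero}

This subsection is independent of the proof of Theorem~A. It combines the classical normalization argument (cf.\ \cite{Nag}, \cite[\S30]{Mat}) with Seidenberg's observation \cite{Sei} that, in characteristic zero, a derivation preserving an ideal preserves its minimal primes.

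Let $n=l+m$, let $\partial_1,\dots,\partial_n$ be the partial derivatives of $T$ with respect to the variables, and let $J(\bsf)=(\partial_jf_i)$ be the classical Jacobian matrix.

\begin{lemma}\label{lem:rank0}
If $p\notin\p$, then $J(\bsf)$ has rank $\sigma$ over $k$.
\end{lemma}

\begin{proof}
It suffices to show that the linear map $(\partial_1,\dots,\partial_n)\colon\m/\m^2\to k^n$ is injective. The annihilator of its image is the space $W(\p)$ of vectors $(a_j)\in k^n$ for which the derivation $D=\sum_ja_j\partial_j\colon T\to k$ kills $\p$. Since $\dim_k\m/\m^2=\hgt\p$, we must prove that
\[ \dim W(\p)\leq n-\hgt\p. \]

Suppose first that $V$ is complete. Let $\p_0=\p\cap V[[x]]$ and $C=V[[x]]/\p_0$. Choose $u_1,\dots,u_d\in V[[x]]$ such that $p,u_1,\dots,u_d$ is a system of parameters of the complete local domain $C$. Then $C$ is module-finite over its subring $C_0$ of power series in the $u_i$ with coefficients in $V$ \cite[Theorem~8.4]{Mat}. Choose $v_1,\dots,v_e$ among the $y_j$ to form a transcendence basis of $k$ over the fraction field of $C$. Each $D\in W(\p)$ induces a derivation of $k$. If it kills the $u_i$ and the $v_j$, then it kills $C_0[v_1,\dots,v_e]$ by the chain rule. As $k$ has characteristic zero and is algebraic over this subring, $D=0$. Evaluating $D$ on the variables gives $(a_j)=0$. Hence $\dim W(\p)\leq d+e$. On the other hand,
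\[ \hgt\p=\hgt\p_0+m-e\leq(l+1)-(d+1)+m-e=n-d-e. \]

In general, $T'=\widehat V[[x]][y]$ is faithfully flat over $T$, because $\widehat V[[x]]$ is the completion of $V[[x]]$. A minimal prime $\q$ of $\p T'$ therefore lies over $\p$ and has the same height. After clearing denominators, an element of $W(\p)$ lifts to a derivation $D=\sum_ja_j\partial_j$ with $a_j\in T$ and $D(\p)\subseteq\p$. The same formula defines a derivation of $T'_\q$ preserving $\p T'_\q$. If $f\in\q$, then $f^r\in\p T'_\q$ for some $r\geq1$, so $D^r(f^r)\in\p T'_\q$. But
\[ D^r(f^r)\equiv r!\,(Df)^r\pmod{fT'}, \]
and $r!\notin\q$. Thus $Df\in\q$. This shows that $W(\p)\subseteq W(\q)$. Vectors of $k^n$ that are linearly independent remain so over the residue field of $\q$, so the complete case gives
\[ \dim W(\p)\leq\dim W(\q)\leq n-\hgt\q=n-\hgt\p.\qedhere \]
\end{proof}

\begin{theorem}
Suppose that $I$ has pure height $h$ and that $p\notin\p$. Then $R_\p$ is regular if and only if some $h\times h$ minor of $J(\bsf)$ lies outside $\p$.
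\end{theorem}

\begin{proof}
As in the proof of Theorem~\ref{thm:A}, we have $\sigma\leq h$, with equality if and only if $R_\p$ is regular. Apply Lemma~\ref{lem:rank0}.
\end{proof}

\end{document}
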